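\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\tcr}{T^{\operatorname{CR}}}
\newcommand{\red}{^{\operatorname{red}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fl}{\operatorname{Fl}}
\renewcommand{\Re}{\operatorname{Re}}
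\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Levi forms with natural Cartan connections]{The Levi Forms which Admit
Natural Cartan Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every CR-dimension and codimension, the Levi forms near which
CR-manifolds carry a natural Cartan connection. Each vector-valued hermitian
form has a distinguished degeneration with reductive stabilizer. A natural
Cartan connection, of any type, exists if and only if this degeneration is
still Levi non-degenerate, and then there is a canonical normal connection
modelled on its quadric. No uniformity of the Levi form is assumed. In
codimension two the condition says that the determinant of the Levi pencil has
at least two distinct roots.
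\end{abstract}

\maketitle
\frenchspacing

Levi non-degenerate hypersurfaces carry canonical Cartan connections, see
\cite{CM,Ta2}. Schmalz and Slov\'ak proved the same for the hyperbolic and
elliptic CR-manifolds of CR-dimension and codimension two, \cite{SS}. Their
proof rests on two features of these cases: the type of the Levi form is
locally constant, and the osculating quadric has a semi-simple automorphism
group. For most Levi forms of higher codimension both features are lost. There
are constructions for suitably generic Levi forms, \cite{Miz,GM}, for constant
type under algebraic hypotheses, \cite{Mor,Cap}, and for perturbations of
semi-simple models, \cite{Arm}. All of them give sufficient conditions. In this
paper we find a condition which is necessary and sufficient, in all dimensions
and codimensions.

It turns out that the right model is in general not the osculating quadric. We
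attach to a hermitian form $h$ a form $h\red$ in the closure of its orbit,
which plays the role of the semi-simple part of a matrix. If $h\red$ is
non-degenerate, then its quadric is the model of a canonical Cartan connection
near each point with Levi form $h$, and the difference between the Levi form
and $h\red$ appears as torsion of homogeneity zero. If $h\red$ is degenerate,
then there is no natural Cartan connection, however large a model is allowed.
The first section gives the definitions and the main Theorems
\ref{main-criterion}, \ref{main-normal} and \ref{main-semistable}. The theorems
of \cite{SS} are the case $n=k=2$ of each of the last two.

Section \ref{degenerations} deals with the form $h\red$, and the connections
are constructed in Section \ref{construction}. The converse is proved in
Section \ref{obstruction}. A natural Cartan connection provides an equivariant
family of left inverses to the Chern--Moser operator in high weights, and the
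representation theory of $\mathfrak{sl}(2)$ forces any such family to extend
from $h$ to $h\red$ (Lemma \ref{extension}). In Section \ref{codim-two} we make
the criterion explicit in codimension two. We also show there that the
uniformly parabolic 6-manifolds, whose study was posed as an open problem in
\cite{SS}, have no natural Cartan connection. The last section describes what
is taken from earlier work and what remains open.

\section{CR-structures and their Levi forms}\label{intro}

\subsection{Levi forms}
Fix $n,k\ge1$ and put $V=\C^n$, $W=\R^k$. Let $\cH$ be the real vector space of
hermitian maps $h:V\times V\to W\otimes\C$, complex linear in the first
argument. The real algebraic group $L=\GL(V)\times\GL(W)$ acts on $\cH$ by
$$
((A,B)h)(z,z')=Bh(A^{-1}z,A^{-1}z').
$$
We write $L_h$ for the stabilizer of $h$, and $\fl$, $\fl_h$ for the Lie
algebras. Forms in one orbit are called equivalent. A form is {\em
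non-degenerate} if its $k$ components are linearly independent and have no
common kernel. The degenerate forms make up a closed invariant set.

By a {\em CR-manifold} we mean a smooth manifold $M$ of dimension $2n+k$ with a
subbundle $\tcr M\subset TM$ of rank $2n$ and a complex structure $J$ on it,
such that the bracket $\La^2\tcr M\to TM/\tcr M$ is $J$-invariant. The embedded
CR-manifolds are included, but the Nijenhuis tensor need not vanish. Let $FM$
be the principal $L$-bundle of graded frames
$$
b:V\oplus W\to \tcr_xM\oplus (T_xM/\tcr_xM)
$$
which are complex linear on $V$. In the frame $b$ the bracket equals
$4\Im\la(b)$ for a unique $\la(b)\in\cH$, and $\la(ba)=a^{-1}\la(b)$. We call
$\la(b)$ the {\em Levi form} at $x$. The factor $4$ is chosen so that the
quadric
$$
Q_h:\ \Im w=h(z,z),\qquad (z,w)\in V\times (W\otimes\C),
$$
has Levi form $h$ in the coordinate frames. We say that $M$ has {\em constant
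type} if all its Levi forms are equivalent.

\subsection{The reduction of a form}\label{steps}
A {\em degeneration} of $h$ is a point in the closure of the orbit $Lh$, in the
Euclidean topology. We call $h$ {\em reductive} if the unipotent radical of
$L_h$ is trivial, i.e. if $\fl_h$ acts completely reducibly on $V\oplus W$.

Suppose that $h$ is not reductive and choose $e\ne0$ in the Lie algebra of the
unipotent radical of $L_h$. By the Jacobson--Morozov theorem there are
$H,e^-\in\fl$ with
$$
[H,e]=2e,\qquad [H,e^-]=-2e^-,\qquad [e,e^-]=H.
$$
Since $e\cdot h=0$, the form $h$ is a sum of eigenvectors of $H$ with
non-negative eigenvalues. Its component of weight zero is
$$
h'=\lim_{t\to\infty}\exp(-tH)h.
$$
We call the passage from $h$ to $h'$ an {\em elementary step}.

\begin{lemma}\label{reduction}
Each sequence of elementary steps starting at $h$ arrives after finitely many
steps at a reductive form $h\red$. Up to equivalence, $h\red$ does not depend
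on the choices. Every reductive degeneration of $h$ is a degeneration of
$h\red$.
\end{lemma}

The proof is in Section \ref{degenerations}. We call $h\red$ the {\em
reduction} of $h$.

\subsection{Natural Cartan connections}\label{natural}
A {\em type} $(\fg,P)$ consists of a finite-dimensional Lie algebra $\fg$, a
Lie group $P$ whose Lie algebra $\fp$ is a subalgebra of $\fg$, and an
extension of the adjoint action of $P$ to an action on $\fg$ by automorphisms,
with derivative $\ad$. A Cartan connection of this type on $M$ is a principal
$P$-bundle $\pi:\cG\to M$ with a $P$-equivariant absolute parallelism
$\om\in\Omega^1(\cG,\fg)$ which reproduces the generators of the fundamental
fields.

We allow a construction to depend on a discrete choice attached to the Levi
form, such as the choice of a simple root of its determinant. To make this
precise, let $Z$ be a Hausdorff $L$-manifold and $q:Z\to\cH$ an equivariant
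local diffeomorphism. A {\em $Z$-marking} of $M$ is a smooth map $\mu:FM\to Z$
with $\mu(ba)=a^{-1}\mu(b)$ and $q\circ\mu=\la$. For each frame $b$ at $x$ and
each $\zeta\in q^{-1}(\la(b))$ there is exactly one germ at $x$ of a marking
with $\mu(b)=\zeta$: one lifts $\la$ along a local section through $b$ and
extends equivariantly. If $Z$ is an invariant open subset of $\cH$, then a
marked manifold is just a manifold whose Levi forms lie in $Z$.

A {\em natural Cartan connection at $h$} consists of such a $Z$ with
$h\in q(Z)$, a type $(\fg,P)$, and a rule which assigns a Cartan connection of
this type to each $Z$-marked CR-manifold, subject to the usual two axioms for
natural constructions, cf. \cite{KMS}.
\begin{itemize}
\item The morphisms, i.e. the CR-isomorphisms onto open subsets which preserve
the markings, lift functorially to morphisms of the Cartan connections.
\item For a smooth family of marked CR-manifolds, the Cartan bundles form a
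smooth principal bundle over the total space, on which the forms $\om$ vary
smoothly. Smooth maps between families which are morphisms on the fibres lift
to smooth maps.
\end{itemize}
No relation between $(\fg,P)$ and the quadric $Q_h$ is required, and there is
no condition on the curvature.

\begin{theorem}\label{main-criterion}
For all $n$, $k$ and $h\in\cH$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is a natural Cartan connection at $h$.
\item[(b)] There is a natural Cartan connection at $h$ for the class of
real-analytic CR-submanifolds of $\C^{n+k}$.
\item[(c)] The reduction $h\red$ is non-degenerate.
\item[(d)] Some degeneration of $h$ is reductive and non-degenerate.
\end{enumerate}
\end{theorem}

The connections which we construct have the following type. For a
non-degenerate reductive form $h_0$, let $\fg=\bigoplus_{i\ge-2}\fg_i$ be the
graded Lie algebra of infinitesimal automorphisms of $Q_{h_0}$, let
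$G_0=L_{h_0}$, and let $P=G_0\ltimes\exp\bigl(\bigoplus_{i>0}\fg_i\bigr)$. A
Cartan connection of this type on $M$ is {\em modelled on $Q_{h_0}$} if the
induced isomorphisms $\fg/\fp\to T_xM$ map $\fg_{-1}=V$ complex linearly onto
$\tcr_xM$. It is {\em normal} if its curvature satisfies $\partial^*\ka=0$, for
the codifferential fixed in Lemma \ref{codifferential}. The lowest homogeneous
component $\ka^{(0)}$ of $\ka$ has values in $\Hom(\La^2\fg_{-1},\fg_{-2})$. We
say that it is {\em nilpotent at $x$} if zero lies in the closure of the
$G_0$-orbit formed by its values over $x$.

\begin{theorem}\label{main-normal}
Let $M$ be a CR-manifold with Levi form $h$ at $x$, and assume that
$h_0=h\red$ is non-degenerate. Then on a neighborhood of $x$ there is a normal
Cartan connection modelled on $Q_{h_0}$ such that $\ka^{(0)}$ is nilpotent at
$x$. Its germ at $x$ is unique up to a unique isomorphism over the identity.

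If $M$ has constant type, then there is such a connection on the whole of $M$,
with $\ka^{(0)}$ nilpotent at all points, and it is unique in the same sense.
\end{theorem}

In particular, the CR-isomorphisms between such germs correspond bijectively to
the isomorphisms of their Cartan connections.

There is also a global statement which needs neither constant type nor
markings. We call $h$ {\em semistable} if $\Phi(h)\ne0$ for some non-constant
real polynomial $\Phi$ on $\cH$ which transforms under $L$ by a character.

\begin{theorem}\label{main-semistable}
Let $h$ be semistable. Then $h$ has a non-degenerate reductive degeneration
$h_0$ and an invariant open neighborhood $U\subset\cH$ such that each
CR-manifold with Levi forms in $U$ carries a global normal Cartan connection
modelled on $Q_{h_0}$, natural with respect to all CR-isomorphisms.
\end{theorem}

Theorems \ref{main-normal} and \ref{main-semistable} are proved in
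\ref{proof-normal} and \ref{proof-semistable}. The proof of Theorem
\ref{main-criterion} is completed in \ref{proof-criterion}.

\section{Reductive degenerations}\label{degenerations}

We use the following standard facts on real algebraic groups acting rationally
on vector spaces, see \cite{BHC,Bir,RS}. The orbits are semi-algebraic, locally
closed submanifolds, and the boundary of an orbit consists of orbits of smaller
dimension. If the group is reductive, then the representation is completely
reducible, and the vectors whose orbits have zero in their closure are the
common zeros of the invariant polynomials without constant term.

\begin{lemma}\label{growth}
If $h'$ arises from $h$ by an elementary step, then
$\dim\fl_{h'}>\dim\fl_h$.
\end{lemma}
\begin{proof}
Consider the trace form of $\fl$ on the real vector space $V\oplus W$. The
element $e$ acts by zero on the composition factors of this $\fl_h$-module, so
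it is orthogonal to $\fl_h$. Since $\Ad(\exp(-tH))e$ is a multiple of $e$, it
is orthogonal to the stabilizers of all the forms $\exp(-tH)h$ too. Let $\fl'$
be a limit point of these stabilizers in the Grassmannian, as $t\to\infty$.
Then $\fl'\subset\fl_{h'}$, $\dim\fl'=\dim\fl_h$, and $\fl'\perp e$. The form
$h'$ is killed by $e$ and $H$, and hence by $e^-$. But
$\operatorname{tr}(ee^-)=\frac12\operatorname{tr}H^2>0$, so $e^-\notin\fl'$.
\end{proof}

\subsection{Slices}\label{slices}
Let $h_0$ be reductive, possibly degenerate, and put $G_0=L_{h_0}$,
$\fg_0=\fl_{h_0}$. Let $N$ be a $G_0$-invariant complement to $\fl\cdot h_0$ in
$\cH$. A {\em slice} is a $G_0$-invariant Zariski open neighborhood $S$ of
$h_0$ in $h_0+N$ such that $\fl\cdot s+N=\cH$ for all $s\in S$. For $s\in S$
the map $\fl/\fg_0\to\cH/N$, $a\mapsto a\cdot s$, is a surjection between
spaces of equal dimension. Therefore
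\begin{equation}\label{transversal}
a\cdot s\in N\quad\text{if and only if}\quad a\in\fg_0,
\end{equation}
and
$$
q:Z=L\times_{G_0}S\to\cH,\qquad [a,s]\mapsto as,
$$
is an equivariant local diffeomorphism. Let $S_0$ be the set of all
$s\in h_0+N$ with $h_0\in\overline{G_0s}$. It is closed, and it is contained in
$S$ because $S$ is open and invariant. We put $Z_0=L\times_{G_0}S_0$. Clearly
$h_0$ is a degeneration of each form in $q(Z_0)$.

\begin{lemma}\label{lifting}
Let $h_0$ be a reductive degeneration of $h$, and let $h\red$ be a reductive
form obtained from $h$ by elementary steps. Then $h$ and $h\red$ belong to
$q(Z_0)$. If $h\red$ is equivalent to $h_0$, then exactly one point of $Z_0$
lies over $h$.
\end{lemma}
\begin{proof}
Each $L$-orbit $O$ is transversal to $S$, and by (\ref{transversal}) the
tangent space of $O\cap S$ at $s$ is $\fg_0\cdot s$. So the $G_0$-orbits in
$O\cap S$ are open in $O\cap S$. There are finitely many of them, since a
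semi-algebraic set has finitely many components. Take $O=Lh$. As $q$ is open
and $h_0\in\overline O$, the point $h_0$ is in the closure of $O\cap S$, and
hence in the closure of one of these $G_0$-orbits. Thus $h\in q(Z_0)$.

Next, let $\zeta\in Z_0$ lie over $h$, and let $(e,H,e^-)$ define an elementary
step from $h$ to $h'$. We claim that $\exp(-tH)\zeta$ converges to a point of
$Z_0$, which then lies over $h'$. After a conjugation we may assume
$\zeta=[1,h]$ with $h\in S_0$. By (\ref{transversal}), $e\in\fg_0$. Since
$\fg_0$ acts completely reducibly, the nilpotent endomorphism $e$ belongs to a
triple $(e,H_1,e_1^-)$ in $\fg_0$. By Kostant's conjugacy theorem
\cite[Ch.~VIII, \S11]{Bou}, $H=\Ad(v)H_1$, where $v$ is the exponential of an
element in the sum of the positive eigenspaces of $\ad H_1$ on $\fl$. Now
$$
\exp(-tH)\zeta=v\,\bigl(\exp(-tH_1)v^{-1}\exp(tH_1)\bigr)\,[1,\exp(-tH_1)h].
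$$
The middle factor tends to $1$, and $\exp(-tH_1)h$ converges in the closed set
$S_0$. This proves the claim. By iteration, $h\red\in q(Z_0)$.

Finally, $S_0\cap Lh_0=\{h_0\}$, because the $G_0$-orbit $\{h_0\}$ is open in
$S\cap Lh_0$. So only one point of $Z_0$ lies over each form equivalent to
$h_0$. This uniqueness passes backwards through each elementary step. Indeed,
let $\zeta_1,\zeta_2\in Z_0$ lie over $h$, and suppose that only one point of
$Z_0$ lies over $h'$. The curves $\exp(-tH)\zeta_i$ then have the same limit
and the same image under the local diffeomorphism $q$. So they agree for large
$t$, and $\zeta_1=\zeta_2$.
\end{proof}

\subsection{Proof of Lemma \ref{reduction}}
The process stops by Lemma \ref{growth}. By Lemma \ref{lifting}, every
reductive degeneration of $h$ is a degeneration of every outcome of the
process. In particular, two outcomes are degenerations of each other, and so
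they are equivalent. \qed

\section{Cartan geometries modelled over reductive quadrics}
\label{construction}

\subsection{The model}
Throughout this section $h_0$ is non-degenerate and reductive. The algebra
$\fg$ is the Tanaka prolongation of
$$
\fg_-=\fg_{-2}\oplus\fg_{-1}=W\oplus V,\qquad [X,Y]=4\Im h_0(X,Y),\qquad
\fg_0=\fl_{h_0}.
$$
It has finite dimension, \cite{Ta1}, and $G_0$ acts on it rationally by graded
automorphisms. The grading element $E$ belongs to $\fg_0$. We write
$\fg^i=\bigoplus_{j\ge i}\fg_j$, $\fp=\fg^0$, and $P=G_0\ltimes P_+$, where
$P_+$ is the simply connected group with Lie algebra $\fg^1$.

Let $C^j=\La^j\fg_-^*\otimes\fg$, with the Lie algebra cohomology differential
$\partial$, and let $C^j_\ell$ be the part of homogeneity $\ell$. We identify
$C^j$ with the $P$-module of those $\fg$-valued forms on $\fg$ which vanish if
one argument is in $\fp$. The filtration by homogeneity is $P$-invariant, and
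$P_+$ acts trivially on its quotients. There are no $2$-cochains of negative
homogeneity, and $C^2_0=\Hom(\La^2\fg_{-1},\fg_{-2})$. By the definition of the
prolongation, the sequences
\begin{equation}\label{exact}
0\longrightarrow\fg_\ell\overset{\partial}{\longrightarrow}C^1_\ell
\overset{\partial}{\longrightarrow}C^2_\ell,\qquad\ell\ge1,
\end{equation}
are exact.

\begin{lemma}\label{codifferential}
There is an inner product on $\fg$ for which the $\fg_i$ are orthogonal and the
adjoint $\partial^*:C^2\to C^1$ of $\partial$ is $P$-equivariant.
\end{lemma}
\begin{proof}
By \cite{Mos2}, the algebraic group $\Aut(\fg)$ has a reductive Levi subgroup
$\Gamma$ which contains $\Ad(G_0)$. Let $\fu$ be the Lie algebra of the
unipotent radical of $\Aut(\fg)$. The algebra of derivations of $\fg$ is the
direct sum of $\fu$ and the Lie algebra of $\Gamma$, and both summands are
graded because the latter contains $\ad E$. A derivation $D$ of degree $j\ne0$
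is inner, since $jD=[\ad E,D]=-\ad(DE)$.

Consider the graded ideal $\fn=\{X\in\fg:\ad X\in\fu\}$. Its component $\fn_0$
is an ideal of $\fg_0$ which acts nilpotently on the faithful, completely
reducible module $\fg_-$. So $\fn_0=0$. If $j>0$ and $\fn_{j-1}=0$, then
$\fn_j$ commutes with $\fg_{-1}$, hence with $\fg_-$, and $\fn_j=0$ by
(\ref{exact}). Thus $\fu$ has no components of positive degree. It follows that
$\Ad(P)\subset\Gamma$.

Nested reductive algebraic subgroups of a real general linear group are
simultaneously stable under transposition for a suitable inner product,
\cite{Mos1}, \cite[\S1]{BHC}. We apply this to $\Gamma$ and its subgroup of
dilations. The transpose of $\ad E$ is then $\pm\ad E$, and the sign is plus
since the eigenvalues are real. So the $\fg_i$ are orthogonal.

The differential $d$ of the complex $\La^*\fg^*\otimes\fg$ commutes with
$\Gamma$. Its adjoint $d^*$ commutes with the transposed group, which is again
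$\Gamma$. The restriction of forms to $\fg_-$ intertwines $d$ and $\partial$,
and $C^j$ is the orthogonal complement of its kernel. Hence $d^*$ maps $C^2$
into $C^1$, and it agrees there with $\partial^*$.
\end{proof}

We fix such an inner product. If $\fg$ is semi-simple, we take the one given by
the Killing form and a Cartan involution which reverses the grading. Then
$\partial^*$ is Kostant's codifferential, as in \cite{SS}. In all cases
$\partial^*$ preserves the homogeneity. Put $B_\ell=\partial^*C^2_\ell$. Then
$\partial^*\partial$ is invertible on $B_\ell$, and (\ref{exact}) gives
\begin{equation}\label{hodge}
C^1_\ell=\partial\fg_\ell\oplus B_\ell,\qquad \ell\ge1.
\end{equation}

\subsection{The normal slice}\label{normal-slice}
The decomposition $C^2_0=\partial C^1_0\oplus\ker\partial^*$ is invariant under
the element $(i\cdot\id_V,\id_W)\in G_0$. The fixed subspace of this element in
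$C^2_0$ consists of the forms $\Im h$, $h\in\cH$. Its fixed subspace in $C^1_0$
is $\fl$, and $\partial a=-4\Im(a\cdot h_0)$ for $a\in\fl$. Therefore
$$
N=\{h\in\cH:\partial^*\Im h=0\}
$$
is a $G_0$-invariant complement to $\fl\cdot h_0$. For $s\in\cH$ put
$\tau_s=4\Im(h_0-s)\in C^2_0$ and define $\partial_s:C^1_\ell\to C^2_\ell$ by
$$
(\partial_s\ph)(X,Y)=(\partial\ph)(X,Y)+\ph(\tau_s(X,Y))
-\tau_s(\ph X,Y)-\tau_s(X,\ph Y).
$$
Let $S$ be the set of all $s\in h_0+N$ such that $\fl\cdot s+N=\cH$ and
$\partial^*\partial_s:B_\ell\to B_\ell$ is invertible for all $\ell\ge1$. These
are finitely many $G_0$-invariant Zariski open conditions, and they hold at
$h_0$. So $S$ is a slice in the sense of \ref{slices}.

For $Z=L\times_{G_0}S$, a $Z$-marking $\mu$ of $M$ is the same as a reduction
$\cG_0\subset FM$ to the group $G_0$ with $\la(\cG_0)\subset S$. The
correspondence is $\cG_0=\mu^{-1}([1,S])$.

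Each Cartan connection $(\cG,\om)$ modelled on $Q_{h_0}$ {\em induces} a
$G_0$-reduction $\cG/P_+\subset FM$, by passing from the isomorphisms
$\fg/\fp\to T_xM$ to the associated graded maps. The curvature function is
$$
\ka(X,Y)=[X,Y]-\om([\om^{-1}(X),\om^{-1}(Y)]),
$$
and its $\fg_{-2}$-component for $X,Y\in\fg_{-1}$ yields
\begin{equation}\label{kappa0}
\ka^{(0)}=\tau_\la .
\end{equation}

\begin{lemma}\label{change}
Let $\om$ be modelled on $Q_{h_0}$, and let $\ph:\cG\to C^1$ be a
$P$-equivariant function of homogeneity at least $\ell\ge1$. Then
$\om'=(\id+\ph)\circ\om$ is a Cartan connection inducing the same reduction.
The difference $\ka'-\ka$ has homogeneity at least $\ell$, and
$(\ka'-\ka)^{(\ell)}=\partial_\la\ph^{(\ell)}$.
\end{lemma}
\begin{proof}
The first claim holds because $\ph$ vanishes on $\fp$ and raises the
filtration. Let $X\in\fg_i$, $Y\in\fg_j$, $i,j<0$. We evaluate the structure
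equation of $\om'$ on $\om^{-1}(X)$, $\om^{-1}(Y)$ and obtain
\begin{align*}
\ka'(X+\ph X,Y+\ph Y)={}&\ka(X,Y)+(\partial\ph)(X,Y)+\ph(\ka(X,Y))
+[\ph X,\ph Y]\\
&+(\om^{-1}(X)\cdot\ph)(Y)-(\om^{-1}(Y)\cdot\ph)(X).
\end{align*}
The last three terms lie in $\fg^{i+j+\ell+1}$. Modulo this subspace,
(\ref{kappa0}) shows that $\ph(\ka(X,Y))$ equals
$\ph^{(\ell)}(\tau_\la(X,Y))$ and that the left hand side equals
$$
\ka'(X,Y)+\tau_\la(\ph^{(\ell)}X,Y)+\tau_\la(X,\ph^{(\ell)}Y).
$$
This proves the lemma.
\end{proof}

\begin{theorem}\label{marked}
Let $\cG_0\subset FM$ be a $G_0$-reduction with $\la(\cG_0)\subset S$. Then
there is a normal Cartan connection modelled on $Q_{h_0}$ which induces
$\cG_0$, and it is unique up to a unique isomorphism over the identity of $M$.
These connections form a natural Cartan connection at each $h\in q(Z)$, in
particular at each form which degenerates to $h_0$.
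\end{theorem}
\begin{proof}
Put $\cG=\cG_0\times_{G_0}P$. A complement to $\tcr M$ in $TM$ and a principal
connection on $\cG_0$ define a form on $\cG_0$ with values in
$\fg_-\oplus\fg_0$. It extends equivariantly to a Cartan connection on $\cG$
which induces $\cG_0$. By (\ref{kappa0}) and the choice of $N$, the function
$\partial^*\ka$ has homogeneity at least one.

Suppose that $\partial^*\ka$ has homogeneity at least $\ell\ge1$. Since it is
$P$-equivariant, its component $\partial^*\ka^{(\ell)}$ descends to a
$G_0$-equivariant function $\cG_0\to B_\ell$. The function
$$
\ph=-\bigl(\partial^*\partial_\la|_{B_\ell}\bigr)^{-1}\partial^*\ka^{(\ell)}
$$
on $\cG_0\subset\cG$ is smooth and $G_0$-equivariant, and we extend it
$P$-equivariantly to $\cG$. By Lemma \ref{change}, for the modified connection
$\partial^*\ka'$ has homogeneity at least $\ell+1$. Finitely many steps lead to
a normal connection.

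Now consider two normal connections which induce $\cG_0$. As $P/G_0$ is
diffeomorphic to a vector space, both bundles reduce to $G_0$, and so both are
isomorphic to $\cG_0\times_{G_0}P$ over $\cG_0$. Thus we may assume that they
live on one bundle and that $\om'=(\id+\ph)\circ\om$, with $\ph$ of homogeneity
at least $\ell\ge1$. By (\ref{hodge}), $\ph^{(\ell)}=\partial\psi+\beta$ with
equivariant functions $\psi:\cG_0\to\fg_\ell$ and $\beta:\cG_0\to B_\ell$.
Extend $\psi$ to a $P$-equivariant function $\cG\to\fg^\ell$. Then
$\Psi(b)=b\exp(-\psi(b))$ is an automorphism of $\cG$, and $\Psi^*\om'$ differs
from $\Ad(\exp\psi)\circ\om'$ by a form with values in $\fg^\ell$. So replacing
$\om'$ by $\Psi^*\om'$ subtracts $\partial\psi$ from $\ph^{(\ell)}$, and we
achieve $\ph^{(\ell)}=\beta$. Both connections are normal, hence
$\partial^*\partial_\la\beta=0$ by Lemma \ref{change}, and $\beta=0$. By
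induction on $\ell$, the two connections are isomorphic.

An automorphism of $(\cG,\om)$ over the identity of $M$ is the identity on
$\cG_0\subset FM$. So it has the form $b\mapsto b\exp(-\psi(b))$ with $\psi$
valued in $\fg^1$. By the same computation, the lowest homogeneous component of
$\psi$ is killed by $\partial$, and (\ref{exact}) implies $\psi=0$.

The uniqueness gives the functoriality. In a smooth family all the choices
above can be made on the total space, and all the other steps are given by
smooth formulae. This gives the second axiom in \ref{natural}. Finally, $q(Z)$
is an invariant open set containing $h_0$, so it contains all forms which
degenerate to $h_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main-normal}}\label{proof-normal}
By (\ref{kappa0}), the reduction $\cG_0$ induced by a normal connection
satisfies $\la(\cG_0)\subset h_0+N$, and $\ka^{(0)}$ is nilpotent at $x$ if and
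only if $\la$ maps the fibre over $x$ into $S_0$. In this case $\la$ has values
in $S$ over a neighborhood of $x$. So by Theorem \ref{marked}, the germs in
question correspond to the germs of $Z$-markings whose values over $x$ lie in
$Z_0$. By Lemma \ref{lifting} there is exactly one of them.

The same lemma shows that $Z_0\cap q^{-1}(Lh)$ is a single $L$-orbit which is
mapped bijectively, hence diffeomorphically, onto $Lh$. If $M$ has constant
type, we compose $\la$ with the inverse and obtain the unique global marking
with values in $Z_0$. \qed

\subsection{Proof of Theorem \ref{main-semistable}}\label{proof-semistable}
Let $\Phi$ be as in the definition of semistability. It is homogeneous of some
degree $d>0$, and its character is $|\det A|^{-2d/n}(\det B)^{d/k}$. A
degenerate form is fixed by the rescaling of one suitable coordinate in $V$ or
in $W$. Hence $\Phi$ vanishes on all degenerate forms.

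Let $Lh_0$ be an orbit of minimal dimension in $\overline{Lh}\cap\{\Phi\ne0\}$.
Then $h_0$ is non-degenerate and its orbit is closed in the smooth affine
variety $\{\Phi\ne0\}$. We use the real version of Luna's slice theorem, see
\cite{Lun} and \cite[\S2.3]{AG}: the stabilizer $G_0$ of a point $h_0$ with
closed orbit is reductive, and an invariant neighborhood of the orbit is
equivariantly diffeomorphic to $L\times_{G_0}\Sigma$. Here $\Sigma$ is an
invariant open neighborhood of zero in the $G_0$-module $\cH/\fl\cdot h_0$, and
$h_0$ corresponds to $[1,0]$. In this way we regard $\Sigma$ as a submanifold
of $\cH$.

Let $Z$ be as in \ref{normal-slice}. It suffices to find an equivariant section
of $q$ over an invariant open neighborhood $U$ of $h_0$. Indeed, then $h\in U$,
the section provides a marking of each manifold with Levi forms in $U$, all
CR-isomorphisms preserve these markings, and Theorem \ref{marked} applies.

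Choose a Cartan decomposition $G_0=K\exp\mathfrak s$ and an inner product on
$\cH/\fl\cdot h_0$ for which $K$ acts orthogonally and $\mathfrak s$ acts by
symmetric operators, see \cite{RS}. Let $\Sigma'\subset\Sigma$ be a small open
ball around zero and let $\rho:\Sigma'\to Z$ be the lift through $q$ with
$\rho(0)=[1,h_0]$. By the uniqueness of lifts, $\rho$ is $K$-equivariant.
Suppose that $\sigma$ and $g\sigma$ lie in $\Sigma'$, where $g\in K\exp a$,
$a\in\mathfrak s$. The function $t\mapsto|\exp(ta)\sigma|^2$ is convex, so
$\exp(ta)\sigma\in\Sigma'$ for $0\le t\le1$. The two lifts
$\rho(\exp(ta)\sigma)$ and $\exp(ta)\rho(\sigma)$ of this path coincide, and
therefore $\rho(g\sigma)=g\rho(\sigma)$. It follows that $\rho$ extends to an
equivariant section over $U=L\Sigma'$. \qed

\section{The obstruction}\label{obstruction}

\subsection{The Chern--Moser operator}
Let $T=V\oplus W$ with coordinates $z$ and $u=\Re w$. We identify each graph
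$$
M_F:\ \Im w=F(z,u)
$$
with an open subset of $T$, and we write $h$ also for the function $h(z,z)$.
The variables $z$, $\bar z$ have weight one, $u$ and $w$ have weight two, and
the corresponding coordinate vector fields have the opposite weights. For
$m\ge2$ consider the following finite-dimensional $L$-modules:
\begin{itemize}
\item $\cP$, the $W$-valued polynomials on $T$ of weight $m+2$;
\item $\cX$, the real polynomial vector fields on $T$ of weight $m$;
\item $\cY$, the holomorphic polynomial vector fields $Y=(f,g)$ on
$V\times(W\otimes\C)$ of weight $m$.
\end{itemize}
For $h\in\cH$ we define real linear maps $D_h:\cY\to\cP$ and
$\Pi_h:\cY\to\cX$ by
$$
D_hY=\Im g-2\Re h(f,z),\qquad \Pi_hY=(f,\Re g),
$$
with $f$ and $g$ evaluated at $(z,u+ih(z,z))$. Both depend polynomially on $h$.
The map $\phi_s=\id+sY$ takes the germ of $Q_h$ at the origin to a
real-analytic graph $M_{F_s}$. Differentiating at $s=0$, we find that the
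derivative of $F_s$ is $D_hY$, and that the derivative of $\phi_s$, read in the
coordinates of $T$, is $\Pi_hY$.

\begin{lemma}\label{left-inverse}
Assume condition {\rm(b)} of Theorem \ref{main-criterion} at a form $h_*$. Then
for each sufficiently large $m$ there is a smooth map
$h\mapsto\La_h\in\Hom(\cP,\cX)$ on a neighborhood of $h_*$ such that
\begin{equation}\label{system}
\La_h\circ D_h=\Pi_h,\qquad (d\La)_h(a\cdot h)=a\cdot\La_h\quad
\text{for all }a\in\fl.
\end{equation}
\end{lemma}
\begin{proof}
Let $(\fg',P')$ be the type of the natural connection, and fix a local inverse
$\rho$ of $q$ near $h_*$. If $F$ is close to a form $h$ near $h_*$, then $M_F$
has a standard section of $FM_F$: we identify $\tcr M_F$ with $V$ by $dz$, and
the quotient with $W$ by the fields $\partial/\partial u$. We mark $M_F$ by
putting $\mu=\rho\circ\la$ on this section. By the uniqueness of lifts, the
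linear maps $a:M_F\to M_{aF}$ with $a\in L$ near $1$, and the maps $\phi_s$
with small $s$, preserve the markings near the origin. So do all Heisenberg
translations $t_X$ of $Q_h$, since they preserve the standard section. Here
$t_X$ is the translation which takes $0$ to $X\in T$. We denote the lifts of
morphisms to the Cartan bundles by a tilde.

For a point $b$ over the origin in the Cartan bundle of $Q_h$, define a linear
map $\alpha_b:T\to\fg'$ by
$$
\alpha_b(X)=\om\bigl(\tfrac{d}{dr}\big|_0\,\tilde t_{rX}(b)\bigr).
$$
Let $F_s$ be a smooth family of real-analytic functions with $F_0=h$ and
$F_s(0)=0$. Let $\om_s$ be the Cartan connection of $M_{F_s}$, and let $b_s$ be
a smooth curve of points over the origins, with $b_0=b$. Put
$$
\chi_s(X)=\pi\bigl(\Fl_1^{\om_s^{-1}(\alpha_bX)}(b_s)\bigr),\qquad
\xi=\bigl(\tfrac{\partial}{\partial s}\big|_0\chi_s\bigr)\circ\chi_0^{-1},
$$
where $\Fl$ denotes the flow. The differential of $\chi_0$ at $0$ is the
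identity of $T$, so $\xi$ is a well defined germ of a vector field on $T$. It
has the following three properties.

(i) It does not change if $b_s$ is replaced by $b_sp$ with a fixed $p\in P'$.
This follows from $\alpha_{bp}=\Ad(p^{-1})\circ\alpha_b$ and the equivariance
of $\om_s$.

(ii) If $b_s$ is replaced by $b_sp_s$, where $p_0=1$ and $p_s$ has derivative
$A\in\fp'$ at $s=0$, then $\xi$ is replaced by $\xi+\eta_b(A)$. Here
$\eta_b(A)$ is the field which belongs to the constant family $Q_h$ and the
curve $b\exp(sA)$, and it is linear in $A$. This is the chain rule.

(iii) For $a\in L$ near $1$, the family $aF_s$ and the curve $\tilde a(b_s)$
yield the field $a_*\xi$. Indeed, $a\circ t_X\circ a^{-1}$ is the translation
$t_{aX}$ of $Q_{ah}$. Thus $\alpha_{\tilde a(b)}(aX)=\alpha_b(X)$, and $\chi_s$
is replaced by $a\circ\chi_s\circ a^{-1}$.

Let $\xi^{[m]}\in\cX$ be the component of weight $m$ in the Taylor series of
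$\xi$. We show that it is independent of $b_s$ if $m$ is large. The dilations
$\delta_t=(e^t\id_V,e^{2t}\id_W)$ are automorphisms of $Q_h$ fixing the origin.
So $\tilde\delta_t(b)=b\exp(tE_b)$ for some $E_b\in\fp'$, which depends
smoothly on $(h,b)$. By (iii) and (i),
$$
(\delta_t)_*\eta_b(A)=\eta_{\tilde\delta_t(b)}(A)
=\eta_b\bigl(\Ad(\exp tE_b)A\bigr).
$$
As $(\delta_t)_*$ acts on $\cX$ by the scalar $e^{-mt}$, we obtain
$\eta_b\bigl([E_b,A]+mA\bigr)^{[m]}=0$. Choose $b$ smoothly in $h$ on a compact
neighborhood of $h_*$. The eigenvalues of $\ad E_b$ on $\fp'$ are bounded
there. For all $m$ beyond this bound, $\ad E_b+m$ is invertible on $\fp'$, and
so $\eta_b(A)^{[m]}=0$ for all $A$. By (i) and (ii), $\xi^{[m]}$ then depends
only on the family $F_s$.

In fact it depends only on $h$ and on the derivative $\dot F$ of $F_s$ at
$s=0$. To see this, write $F_s=h+s\dot F+s^2R_s$ and choose points $b_{s,t}$
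smoothly for the two-parameter family $h+s\dot F+tR_s$. The corresponding maps
$\chi_{s,t}$ are smooth in $(s,t)$, so their derivatives along the curves $t=0$
and $t=s^2$ agree at the origin.

For $F\in\cP$ let $\La_hF$ be the field $\xi^{[m]}$ of the family $h+sF$.
Choosing the points $b$ smoothly for the family $M_{h+F}$ with parameters
$(h,F)$, we see that $\La_hF$ is smooth in $h$ and linear in $F$. By (iii),
$\La_{ah}(aF)=a_*\La_hF$ for $a$ near $1$, which gives the second equation in
(\ref{system}). For the family $\phi_s(Q_h)$ we may take
$b_s=\tilde\phi_s(b)$. Then $\chi_s=\phi_s\circ\chi_0$, so $\xi=\Pi_hY$, while
$\dot F=D_hY$. This is the first equation.
\end{proof}

The equations (\ref{system}) are linear differential equations with polynomial
coefficients on the whole of $\cH$. So it makes sense to ask for formal power
series solutions at any point.

\begin{lemma}\label{extension}
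Let $h'$ arise from $h$ by an elementary step. If {\rm(\ref{system})} has a
formal solution at $h$, then it has one at $h'$.
\end{lemma}
\begin{proof}
Let $(e,H,e^-)$ be the triple. Write the solution as
$\La_{h+y}=\sum_j\La^j(y)$, where $\La^j$ belongs to the finite-dimensional
$\fl$-module $S^j\cH^*\otimes\Hom(\cP,\cX)$. Since $e\cdot(h+y)=e\cdot y$, the
second equation for $a=e$ says that each $\La^j$ is killed by $e$. So $\La^j$
is a sum of vectors of non-negative $H$-weight.

Let $y_i$ be the coordinates on $\cH$ with respect to a basis of eigenvectors
of $H$, with eigenvalues $\nu_i$. If $\varepsilon\in\Hom(\cP,\cX)$ has weight
$\nu$, then the monomial $y^\gamma\varepsilon$ has weight
$\nu-\sum\gamma_i\nu_i$. Hence each monomial which occurs in the solution
satisfies
$$
\sum_{\nu_i>0}\gamma_i\nu_i\le\nu_{\max}+\sum_{\nu_i<0}\gamma_i|\nu_i|,
$$
where $\nu_{\max}$ is the largest weight in $\Hom(\cP,\cX)$. Let $y_+$ stand
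for the variables with $\nu_i>0$ and $y_-$ for all the others. The inequality
shows that the coefficient of each monomial in $y_-$ is a polynomial in $y_+$.
In other words, the components of the solution lie in the subring
$\R[y_+][[y_-]]$ of $\R[[y]]$.

The vector $h-h'$ has only components of positive weight. So the substitution
$y\mapsto y-(h-h')$ is a well defined automorphism of this subring. It commutes
with the partial derivatives, and it turns each polynomial in $h+y$ into the
same polynomial in $h'+y$. Therefore it takes our solution to a formal solution
at $h'$.
\end{proof}

\subsection{Proof of Theorem \ref{main-criterion}}\label{proof-criterion}
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are trivial, and
(d)$\Rightarrow$(a) is contained in Theorem \ref{marked}. Assume (b) and fix a
large even $m$. By Lemmas \ref{left-inverse} and \ref{extension}, the system
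(\ref{system}) has a formal solution at $h_0=h\red$. Its constant term shows
that
$$
\ker D_{h_0}\subset\ker\Pi_{h_0}.
$$
If the components of $h_0$ had a common null vector $v\ne0$, then
$Y=(z_1^{m+1}v,0)$ would violate this inclusion. If $\theta\circ h_0=0$ for
some $0\ne\theta\in W^*$, then $\theta(w)$ would be real on $Q_{h_0}$, and
$Y=(0,\theta(w)^{m/2+1}v)$ with $0\ne v\in W$ would violate it. Thus $h_0$ is
non-degenerate, which is (c). \qed

\section{The structures of codimension two}\label{codim-two}

Let $k=2$ and let $n$ be arbitrary. To $h=(h^1,h^2)$ we associate the real
binary form
$$
\Delta_h(t_1,t_2)=\det(t_1h^1+t_2h^2).
$$
An element $(A,B)\in L$ multiplies $\Delta_h$ by $|\det A|^{-2}$ and
substitutes the variables by the transpose of $B$.

\begin{theorem}\label{roots}
In codimension two there is a natural Cartan connection at $h$ if and only if
$\Delta_h$ is non-zero and has at least two distinct roots in $\C\mathbb P^1$.
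\end{theorem}
\begin{proof}
The condition on $\Delta_h$ is open and $L$-invariant. It fails for degenerate
forms, since their determinants are multiples of a power of a linear form,
possibly zero.

Let $h$ satisfy the condition and consider an elementary step with $e=(A,B)$.
The unipotent group generated by the transpose of $B$ preserves $\Delta_h$. So
it fixes two points of $\C\mathbb P^1$, and $B=0$. Then $H=[e,e^-]$ lies in
$\mathfrak{sl}(V)$, which implies $\Delta_{h'}=\Delta_h$. By iteration $h\red$
satisfies the condition, and so it is non-degenerate.

If $h$ violates the condition, then so does $h\red$. It remains to show that a
non-degenerate reductive form $h$ cannot violate it. The ideal
$\fk=\fl_h\cap\mathfrak{gl}(V)$ of $\fl_h$ acts completely reducibly. Hence
neither $\fk$ nor $\fk\otimes\C$ has a non-zero ideal consisting of nilpotent
endomorphisms.

Suppose first that $\Delta_h\ne0$ has only one root. This root is real, and we
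may assume that $\Delta_h$ is a multiple of $t_2^n$. Then $h^2$ is a
non-degenerate scalar form and $h^1=h^2(R\,\cdot,\cdot)$ with $R\ne0$ nilpotent
and self-adjoint. The algebra $\fk$ is the centralizer of $R$ in $\fu(h^2)$. It
contains the central nilpotent element $iR$, a contradiction.

Suppose next that $\Delta_h=0$. View $h^1$, $h^2$ as a pair of complex linear
maps $V\to\bar V^*$. Then $\fk\otimes\C$ is the endomorphism algebra of this
pair, i.e. the algebra of all $(A,A')$ with $A'h^j=h^jA$ for $j=1,2$. By
Kronecker's classification \cite[Ch.~XII]{Gan}, a singular square pencil has
indecomposable summands of the shapes $\C^{r+1}\to\C^{r}$ and
$\C^{r'}\to\C^{r'+1}$. Here $r\ge1$, as there is no common kernel. A
homomorphism from the second summand to the first is given by
$r'(r+1)+(r'+1)r$ unknowns subject to $2rr'$ linear equations, so there is a
non-zero one. The summands are indecomposable and not isomorphic, hence this
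homomorphism lies in the Jacobson radical of the endomorphism algebra. The
radical is thus a non-zero ideal of nilpotent endomorphisms, again a
contradiction.
\end{proof}

\subsection{Examples}
The condition holds for all non-degenerate strictly pseudoconvex forms, since
these are diagonalizable. If $\Delta_h\ne0$ has no root of multiplicity greater
than $n/2$, then $h$ is semistable by Hilbert's description of the binary null
forms, and Theorem \ref{main-semistable} applies. For $n=2$ these are exactly
the hyperbolic and elliptic forms. They are reductive and have open orbits, so
$N=0$, $\ka^{(0)}=0$, and we obtain the connections of \cite{SS}.

For $n=3$ consider
$$
h=(|z_1|^2+|z_3|^2,\ 2\Re z_1\bar z_2),\qquad \Delta_h=-t_1t_2^2.
$$
This form is not reductive. The elementary step with
$e=iz_1\,\partial/\partial z_2$ and $H=\operatorname{diag}(-1,1,0)$ leads to
$h\red=(|z_3|^2,\,2\Re z_1\bar z_2)$. So near each point with Levi form $h$
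there is a canonical Cartan connection with values in
$\mathfrak{su}(2,1)\oplus\mathfrak{su}(2,2)$, whatever the Levi forms at the
neighboring points are.

Without the variable $z_3$ we get the parabolic form
$h=(|z_1|^2,\,2\Re z_1\bar z_2)$, and the same step destroys the first
component. Theorem \ref{roots} excludes a construction for all Levi forms near
$h$. The next theorem shows that it does not help to restrict to the {\em
parabolic manifolds}, i.e. those of constant type $h$.

\begin{theorem}\label{parabolic}
There is no rule which assigns Cartan connections of a fixed type to the
real-analytic parabolic CR-submanifolds of $\C^4$ and satisfies the two axioms
of \ref{natural} within this class.
\end{theorem}
\begin{proof}
Let $h$ be the parabolic form. Let $\cP'\subset\cP$ consist of all
$F=(0,F^2)$ which are independent of $u$ and satisfy
$\partial^2F^2/\partial z_2\partial\bar z_2=0$. The Levi form of $M_{h+F}$ is
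the complex Hessian of $h+F$. Near the origin its components are
$$
\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}*&\beta\\\bar\beta&0\end{pmatrix},\quad\beta\ne0,
$$
so $M_{h+F}$ is parabolic. The form $h$ and the space $\cP'$ are invariant
under the linear maps
$$
a_c(z_1,z_2,w_1,w_2)=(z_1,\ z_2+cz_1,\ w_1,\ w_2+(c+\bar c)w_1),\qquad c\in\C.
$$
Suppose that the rule exists. For large $m$, the proof of Lemma
\ref{left-inverse}, with $h$ fixed and applied only to the families $h+sF$,
$F\in\cP'$, gives a linear map $\La:\cP'\to\cX$ which commutes with all $a_c$.
For $Y_c=\bar c\,z_1^{m+1}\,\partial/\partial z_2$ we have
$$
D_hY_c=(0,\,-2\Re(\bar c\,z_1^{m+1}\bar z_1))\in\cP',
$$
and $\id+sY_c$ maps $Q_h$ exactly onto the graph of $h+sD_hY_c$. So the same
proof gives $\La D_hY_c=\Pi_hY_c$.

Now take $F=(0,\,2\Re(z_1^{m+1}\bar z_2))\in\cP'$ and $\xi=\La F$. Then
$a_cF-F=D_hY_c$, and hence $(a_c)_*\xi-\xi=\Pi_hY_c$. Let $\xi_j$ be the sum of
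those monomials in the $z_j$-component of $\xi$ which contain neither $\bar z$
nor $u$. Comparing such monomials in the $z_2$-components, we obtain
$$
(\xi_2+c\,\xi_1)(z_1,z_2-cz_1)-\xi_2(z_1,z_2)=\bar c\,z_1^{m+1}.
$$
The left hand side is holomorphic in $c$ and the right hand side is not.
\end{proof}

\section{Final remarks}

\subsection{Relation to other results}
For hyperbolic and elliptic manifolds, absolute parallelisms were found in
\cite{EIS} and the Cartan connections in \cite{SS}; see also \cite{CaS} for the
partially integrable case and \cite{SSp} for an explicit construction. If the
type is constant and its quadric has a semi-simple automorphism group, then
Theorem \ref{main-normal} is a case of the results in \cite{Ta2,CSch}. The
generic structures of Mizner and Garrity, \cite{Miz,GM}, carry linear
connections.

Section \ref{construction} combines several known ideas. The use of an inner
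product to obtain an invariant normalization goes back to Morimoto \cite{Mor},
see also \cite{AD,CDT}. The scheme of the proof of Theorem \ref{marked}, in
which an arbitrary connection on $\cG_0\times_{G_0}P$ is normalized degree by
degree, is that of \cite{Cap}. Normal connections with torsion of homogeneity
zero are due to Armstrong \cite{Arm}. He treats semi-simple $|2|$-graded
algebras, imposes the condition $\partial^*\ka^{(0)}=0$, and observes the
finite ambiguity which our markings record. The slices are those of Luna. What
is added here is the reduction $h\red$, which selects the model and the marking
for a given Levi form, and the proof that the resulting condition is necessary
for Cartan connections of all types.

\subsection{Absolute parallelisms}
The negative results do not affect the equivalence problem. Canonical absolute
parallelisms exist for each constant non-degenerate type by \cite{Ta1}, and for
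varying symbols see \cite{DZ} and the references there. Such parallelisms need
not be equivariant under a structure group, and the equivariance is what gives
property (i) in the proof of Lemma \ref{left-inverse}.

\subsection{Constant type}
The necessity in Theorem \ref{main-criterion} concerns constructions which
apply to all Levi forms near $h$. If $h\red$ is degenerate, one may still ask
for a construction on the smaller class of integrable manifolds of constant
type $h$. Theorem \ref{parabolic} rules this out for $n=k=2$. In higher
dimensions the constancy of the type is in general an overdetermined condition,
which may leave very few deformations of the quadric, and we leave this
question open.

\end{document}
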